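\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\cyc}{cyc}
\DeclareMathOperator{\tri}{tri}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Ball}{Ball}

\title{Extremal Regular Graphs Need Not Exist}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Given a target graph $H$, a $d$-regular graph $G$ is a \emph{maximizer} if no $d$-regular graph has a larger value of $\hom(G,H)^{1/v(G)}$. For every $d\ge 7$, we construct a graph $H$ that has no maximizer. This answers a question of Zhao. For the same degrees, we prove that no algorithm decides whether $K_{d,d}$ is a maximizer, or whether $K_{d+1}$ is, so a classification asked for by Sah, Sawhney, Stoner, and Zhao cannot be effective. We also show that no algorithm approximates the supremum within a constant factor.
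\end{abstract}

\maketitle

\section{Introduction}
\subsection{History}
Let $\hom(G,H)$ be the number of homomorphisms from a graph $G$ to a target $H$, which may have loops. Suitable targets count the independent sets and the proper colorings of $G$. A central problem in this area \cite[Problem 2.5]{survey} asks how large this number can be when $G$ is regular.

\begin{definition}
For a target $H$ and $d\in\mathbb N$, let
\[ \mu_d(H):=\sup_G\ \hom(G,H)^{1/v(G)}, \]
where $G$ ranges over all finite $d$-regular graphs. A graph attaining the supremum is a \emph{maximizer}.
\end{definition}

For independent sets, $K_{d,d}$ is a maximizer by work of Kahn \cite{kahn} and Zhao \cite{zhao}. Galvin and Tetali \cite{GT} showed that, for every $H$, no bipartite graph beats $K_{d,d}$. Sah, Sawhney, Stoner, and Zhao \cite{SSSZ} extended this to triangle-free graphs. They also proved that $K_{d,d}$ is a maximizer for proper colorings, and that $K_{d+1}$ is a maximizer for every positive semidefinite target.

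Galvin \cite{galvin} conjectured that one of these two graphs is always a maximizer. Sernau \cite{sernau} disproved this, and Cambie and Jooken \cite{CJ} gave a counterexample with $d=3$ and a connected target. These examples exhibit a third graph that beats both, and leave open whether there is a best graph at all. Zhao \cite[Question 2.11]{survey} asked exactly this: for fixed $d\ge3$ and $H$, is $\mu_d(H)$ always attained? Later, Sah, Sawhney, Stoner, and Zhao \cite[Open problem 1.13]{SSSZ} asked for a description of the targets for which $K_{d,d}$ is a maximizer, and of those for which $K_{d+1}$ is.

Some other extremal problems are known to be undecidable. Hatami and Norine \cite{HN} proved this for linear inequalities between homomorphism densities, and Cs\'oka \cite{csoka} for the existence of bounded-degree graph sequences with prescribed neighborhoods. In those settings one may penalize any chosen configuration. Here we control only one count $\hom(G,H)$, which by \cite{SSSZ} never prefers a triangle-free graph to $K_{d,d}$.

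\subsection{Main results}
We answer Zhao's question in the negative.

\begin{theorem}\label{thm:main}
For every $d\ge7$, there is a loopless graph $H$ such that $\hom(G,H)^{1/v(G)}<\mu_d(H)$ for every $d$-regular graph $G$.
\end{theorem}

The same construction shows that the other two problems above have no algorithmic solution.

\begin{theorem}\label{thm:undec}
Fix $d\ge7$ and $c>1$. For each of the following tasks, no algorithm performs it for every target $H$:
\begin{enumerate}
\item deciding whether $K_{d,d}$ is a maximizer;
\item deciding whether $K_{d+1}$ is a maximizer;
\item computing $\mu_d(H)$ within a factor of $c$.
\end{enumerate}
\end{theorem}

The proof of Theorem~\ref{thm:main} is self-contained. Theorem~\ref{thm:undec} uses two results from group theory, stated in Section~\ref{sec:groups}. We do not settle the degrees $3\le d\le6$.

\subsection{Organization}
Section~\ref{sec:prelim} introduces counting problems on tuples of permutations and states Proposition~\ref{prop:transfer}, which simulates them by targets. In Section~\ref{sec:perturb}, we prove the proposition and deduce both theorems.

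Our starting point is the graphon perturbation that Sun \cite{sun}, following \cite{FW,lovasz}, used for rainbow commonness. One adds color-dependent multiples of a balanced $\pm1$ kernel to a constant graphon. Subgraphs with a leaf then drop out of the expansion, and the shortest cycles dominate. We choose the multiples so that only triangles through one special color matter, and amplify by tensor powers. This forces a nearly extremal $G$ to consist mostly of near-cliques, which we wire together to encode permutations.

Other ingredients also have precedents. A perturbation detecting triangles appears in \cite{SSSZ}. Rewarding small components by taking many copies of a target is due to Sernau \cite{sernau}. Cambie and Jooken \cite{CJ}, crediting Csikv\'ari, multiply a tensor power by $K_3$ to favor a necklace of near-cliques. Triangle counts under degree and clique constraints were studied by Kirsch and Radcliffe \cite{KR}.

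\subsection{Notation}
Graphs are finite and simple, except that a target may have loops. We write $v(G)$ and $e(G)$ for the numbers of vertices and edges, $N[z]$ for the closed neighborhood of $z$, and $\Ball(x,r)$ for the set of vertices within distance $r$ of $x$. Put $[n]=\{1,\dots,n\}$ and $t(F,J)=\hom(F,J)/v(J)^{v(F)}$. The number of cycles of a permutation $w$, including fixed points, is $\cyc(w)$. The free group on $a_1,\dots,a_m$ is $\mathbb F_m$. From now on, $d\ge7$ is fixed.

\section{Preliminaries}\label{sec:prelim}
\subsection{Graphons}
A \emph{weighted graph} has positive rational vertex weights, and a homomorphism into it is counted with the product of the weights of the images. Such weights are easily removed. If $D$ is a common denominator, replacing each vertex of weight $\beta$ by $D\beta$ twins multiplies $\hom(G,\cdot)$ by exactly $D^{v(G)}$.

For edge weights we use the usual $W$-random graph. We need its error to be uniform over bounded-degree graphs of all orders.

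\begin{lemma}\label{lem:random}
Let $\Omega$ be finite, let $W:\Omega^2\to[0,1]\cap\mathbb Q$ be symmetric, and let $\gamma>0$ be rational. One can compute $n$ and a graph $J$ on $\Omega\times[n]$ with the following property. For every graph $F$ of maximum degree at most $d$ and every $\psi:V(F)\to\Omega$, the probability that a uniformly random lift of $\psi$ to $\Omega\times[n]$ is a homomorphism to $J$ is within a factor $(1+\gamma)^{v(F)}$ of
\[ W(\psi):=\prod_{uv\in E(F)}W(\psi(u),\psi(v)). \]
\end{lemma}
\begin{proof}
Join distinct vertices $(\omega,i)$ and $(\omega',i')$ independently with probability $W(\omega,\omega')$. Fix a small rational $\gamma'>0$. By the Chernoff bound, for large $n$ some outcome has the following property: every set $S$ of at most $d$ vertices has $(1\pm\gamma')n\prod_{(\omega',i')\in S}W(\omega,\omega')$ common neighbors in $\{\omega\}\times[n]$, for every $\omega$. Such an outcome can be found by exhaustive search.

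If $W(\psi)=0$, no lift is a homomorphism. Otherwise, let $w_0$ be the least positive value of $W$, and embed the vertices of $F$ in a fixed order. Call a vertex a \emph{repeat} if it has the same image as an earlier vertex within distance two. The neighbors of a vertex that are not repeats have distinct images. Avoiding repeats excludes at most $d^2$ choices at each step, so the number of homomorphic lifts is at least
\[ W(\psi)\big((1-\gamma')n-d^2w_0^{-d}\big)^{v(F)}. \]
For the upper bound, fix the set of repeats. Each repeat has at most $d^2$ choices, and ignoring its edges costs a factor of at most $w_0^{-d}$. Summing over all sets of repeats gives at most
\[ W(\psi)\big((1+\gamma')n+d^2w_0^{-d}\big)^{v(F)} \]
homomorphic lifts. Now take $\gamma'$ small and $n$ large.
\end{proof}

\begin{corollary}\label{cor:sparse}
For every rational $p_0>0$, one can compute a graph $J_0$ such that $p:=t(K_2,J_0)\in(0,p_0]$ is the square of a rational, and $t(F,J_0)\le2^{v(F)}p^{e(F)}$ for every $F$ of maximum degree at most $d$.
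\end{corollary}
\begin{proof}
Apply Lemma~\ref{lem:random} with $|\Omega|=1$, a small constant $W>0$, and $(1+\gamma)^{2d+2}\le2$. The resulting graph satisfies $t(F,J)\le(1+\gamma)^{v(F)+2e(F)}t(K_2,J)^{e(F)}$. Let $J_0$ be its tensor square, for which $t(F,J_0)=t(F,J)^2$.
\end{proof}

\subsection{Permutation models}
A \emph{partial action} on a finite set $X$ is a tuple $\pi=(\pi_1,\dots,\pi_m)$ of partial injections from $X$ to itself. Put $|\pi|=|X|$, and let $\ell(\pi)$ be the number of pairs $(x,i)$ for which $\pi_i(x)$ is undefined. If $\ell(\pi)=0$ and $X\neq\varnothing$, we call $\pi$ an \emph{action}. Reduced words in $\mathbb F_m$ act on the right, where defined, through $xa_i=\pi_i(x)$.

\begin{definition}
A \emph{model} of rank $m$ is a finite nonempty set $\Sigma$ with relations $R_1,\dots,R_m\subset\Sigma^2$. For a partial action $\pi$ on $X$, let $Z(\pi)$ be the number of maps $\sigma:X\to\Sigma$ such that $(\sigma(x),\sigma(\pi_i(x)))\in R_i$ whenever $\pi_i(x)$ is defined. The model is \emph{$(C,\lambda)$-bounded} if $Z(\pi)\le C^{\ell(\pi)}\lambda^{|\pi|}$ for every partial action $\pi$.
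\end{definition}

A standard recoding lets models express interactions along arbitrary words.

\begin{lemma}\label{lem:recode}
Let $A$ and $\mathcal W\subset\mathbb F_m$ be finite nonempty sets, and let $g:A^{\mathcal W}\to\{1,2,\dots\}$. One can compute a model such that every action $\pi$ on a set $X$ satisfies
\[ Z(\pi)=\sum_{\alpha:X\to A}\ \prod_{x\in X}g\big((\alpha(xw))_{w\in\mathcal W}\big). \]
One can also compute an integer $C$ such that $Z(\pi)\le C^{\ell(\pi)}Z(\pi')$ whenever a partial action $\pi$ extends to an action $\pi'$, possibly on a larger set.
\end{lemma}
\begin{proof}
Let $\mathcal B\supset\mathcal W$ be a ball around $1$ in $\mathbb F_m$. Let $\Sigma$ consist of the pairs $(h,k)$ with $h\in A^{\mathcal B}$ and $k\in[g(h|_{\mathcal W})]$. Relate $(h,k)$ to $(h',k')$ in $R_i$ if $h(a_iw)=h'(w)$ whenever $w,a_iw\in\mathcal B$.

Given a map $\sigma(x)=(h_x,k_x)$ counted by $Z(\pi)$, put $\alpha(x)=h_x(1)$. By induction on the length of $w\in\mathcal B$, we have $h_x(w)=\alpha(xw)$ whenever $xw$ is defined. For an action, every $\alpha$ and every choice of the $k_x$ arise in this way, which proves the formula. For a partial action, there are at most $2\ell(\pi)$ points at which some $\pi_i^{\pm1}$ is undefined. Hence at most $2\ell(\pi)|\mathcal B|$ points $x$ have $xw$ undefined for some $w\in\mathcal B$. Allow $|\Sigma|$ choices at each of these. Since $g\ge1$, we may take $C=|\Sigma|^{2|\mathcal B|}$.
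\end{proof}

\begin{corollary}\label{cor:words}
Given $w_1,\dots,w_s\in\mathbb F_m$ and $\nu\in\mathbb N$, one can compute a model and an integer $C$ with the following properties. For an action $\pi$ on $n$ points, $Z(\pi)=0$ if $a_1$ has an odd cycle, and otherwise
\begin{equation}\label{eq:words}
Z(\pi)=4^{\cyc(a_1)}\prod_{j=1}^s\prod_{O}\big(4^{|O|}+2^{|O|}\big)^\nu
\le 4^{\cyc(a_1)}\,6^{s\nu n}\,(2/3)^{\nu\sum_j(n-\cyc(w_j))},
\end{equation}
where $O$ ranges over the cycles of $w_j$. If $\lambda\ge1$ and $Z(\pi)\le\lambda^{|\pi|}$ for all actions, then the model is $(C\lambda,\lambda)$-bounded.
\end{corollary}
\begin{proof}
Apply Lemma~\ref{lem:recode} with $A=\{\pm1\}^{[s]\times[\nu]}$ and the factor $\prod_{j,k}(2+\alpha_{jk}(x)\alpha_{jk}(xw_j))$ at $x$. The matrix $\left(\begin{smallmatrix}3&1\\1&3\end{smallmatrix}\right)$ has eigenvalues $4$ and $2$, which gives the double product. Add to $\Sigma$ an independent coordinate in $\{\pm1\}^2$ that is negated by $R_1$ and ignored by the other relations. It contributes $0$ if $\pi_1$ has an odd cycle, and otherwise a factor $4$ for each cycle or path of $\pi_1$. The inequality follows from $4^k+2^k\le6^k(2/3)^{k-1}$.

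Let $\pi$ be a nonempty partial action with $Z(\pi)>0$. Close each path of $\pi_1$ into an even cycle, using at most one new point per path, and extend the other $\pi_i$ to permutations. The resulting action $\pi'$ has at most $|\pi|+\ell(\pi)$ points, and the added coordinate contributes equally to $Z(\pi)$ and $Z(\pi')$. Thus $Z(\pi)\le C^{\ell(\pi)}Z(\pi')\le(C\lambda)^{\ell(\pi)}\lambda^{|\pi|}$.
\end{proof}

The following proposition passes from models to targets. Its error term does not grow with $v(G)$, which is what allows us to discuss attainment.

\begin{proposition}\label{prop:transfer}
From $m$, one can compute positive integers $M$ and $B$ with the following property. Given a model of rank $m$ and positive integers $C$ and $\lambda$, one can compute a loopless graph $H$ and a positive even integer $\Lambda$ such that the following hold.
\begin{enumerate}
\item For every action $\pi$, some $d$-regular graph $G$ on $M|\pi|$ vertices satisfies
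\[ \hom(G,H)\ge\Lambda^{v(G)}Z(\pi)/\lambda^{|\pi|}. \]
\item If the model is $(C,\lambda)$-bounded and $Z(\pi)\le\theta\lambda^{|\pi|}$ for every action $\pi$, then every connected $d$-regular graph $G$ satisfies
\[ \hom(G,H)\le(B\theta+1/8)\Lambda^{v(G)}. \]
\end{enumerate}
\end{proposition}

\subsection{Groups}\label{sec:groups}
The next two results are needed only for Theorem~\ref{thm:undec}.

\begin{theorem}[{Slobodskoi \cite{slob}; see \cite[Theorem 2.1]{BW}}]\label{thm:slob}
There is a finitely presented group $\Gamma$ for which no algorithm decides whether a given word has nontrivial image in some finite quotient of $\Gamma$.
\end{theorem}

For a finite set $\mathcal W\subset\mathbb F_m$ and a function $D:2^{\mathcal W}\to[0,1]\cap\mathbb Q$, let $\val(D,\pi)$ be the average of $D(\{w\in\mathcal W:xw=x\})$ over the points $x$ of an action $\pi$. Put $\val(D)=\sup_\pi\val(D,\pi)$. The sofic value of a subgroup test, in the sense of \cite{BCLV}, is of this form.

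\begin{theorem}[{Bowen, Chapman, Lubotzky, and Vidick \cite{BCLV,BCV}}]\label{thm:BCLV}
No algorithm, given $m$, $\mathcal W$, $D$, and a rational $\eps>0$, computes $\val(D)$ within $\eps$.
\end{theorem}

\section{Graphon Perturbation}\label{sec:perturb}
\subsection{Some lemmas}
Fix $j\in\{2,3\}$. We use the colors $0,1,\dots,d-j$. A vertex of color $0$ is an \emph{apex}, and $1,\dots,j$ are the \emph{port colors}.

A pair $(F,\chi)$ is \emph{admissible} if $F$ is a connected graph of maximum degree at most $d$, the coloring $\chi$ of $F$ is proper, and every vertex of degree less than $d$ has a port color. It is a \emph{block} if each port color is used twice, each other color is used once, and all differently colored vertices are adjacent. The underlying graph of a block is $K_{d+1}$ minus $j$ disjoint edges, which we denote by $K^{(j)}$.

Let $\tri(z)$ be the number of triangles containing $z$, and let $\tri(F,\chi)$ be the sum of $\tri(z)$ over all apexes. We first detect this quantity by a perturbation.

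\begin{lemma}\label{lem:perturb}
Let $(F,\chi)$ be admissible, and let $\eps>0$ satisfy $d\eps^2\le1/2$. Put $\eps_{uv}=\eps^2$ if $u$ or $v$ is an apex, and $\eps_{uv}=\eps^3$ otherwise. For independent uniform signs $s_u\in\{\pm1\}$, define
\[ P(F,\chi):=\mathbb E\prod_{uv\in E(F)}(1+\eps_{uv}s_us_v). \]
Then
\[ 1+\eps^7\tri(F,\chi)\le P(F,\chi)\le\exp\big(\eps^7\tri(F,\chi)+3d^4\eps^8v(F)\big). \]
\end{lemma}
\begin{proof}
Expand the product. A set of edges contributes its weight $\prod\eps_{uv}$ if all its degrees are even, and contributes zero otherwise. A triangle through an apex has weight $\eps^7$, which gives the lower bound.

Every even subgraph is an edge-disjoint union of cycles, so $P(F,\chi)$ is at most the exponential of the total weight of all cycles. There are at most $d^kv(F)$ cycles of length $k$. A triangle without an apex has weight $\eps^9$, and a $k$-cycle has weight at most $\eps^{2k}$. Finally, $d^3\eps^9+\sum_{k\ge4}(d\eps^2)^k\le3d^4\eps^8$.
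\end{proof}

Put $T=\binom d2-j$ and $\kappa=v(K^{(j)})+e(K^{(j)})$, and define
\[ \Delta(F,\chi):=v(F)+e(F)-\kappa\sum_{z\text{ apex}}(\tri(z)-T+1). \]

\begin{lemma}\label{lem:gap}
Let $(F,\chi)$ be admissible. Then $\Delta(F,\chi)=0$ if it is a block, and $\Delta(F,\chi)\ge v(F)/(2d+3)$ otherwise.
\end{lemma}
\begin{proof}
The first assertion is immediate. An apex $z$ has $d$ neighbors, which use at most $d-j$ colors. They contain at least $j$ monochromatic pairs, with equality only if each of these colors is used once or twice. Thus $\tri(z)\le T$, and in case of equality $N[z]$ induces $K^{(j)}$. Call such an apex \emph{full}.

Distinct full apexes $z,z'$ have disjoint closed neighborhoods. Indeed, since $d>2j$, some $y\ne z$ has $N[y]=N[z]$. This is where we use $d\ge7$. As $z'\notin N[z]$, neither $y$ nor $z$ lies in $N[z']$. A vertex of $N[z]\cap N[z']$ would therefore have two neighbors outside $N[z']$ and at least $d-1$ inside, which is impossible.

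Suppose that there are $k$ full apexes, and that $v_0$ vertices and $e_0$ edges of $F$ lie outside the corresponding copies of $K^{(j)}$. Then $\Delta\ge v(F)+e(F)-\kappa k=v_0+e_0$.

If $v_0+e_0=0$, then $F\simeq K^{(j)}$ by connectivity. With only $d+1-j$ colors, each missing edge is monochromatic. By admissibility these pairs receive the port colors, so $(F,\chi)$ is a block. Otherwise $\Delta\ge1$, and connectivity gives $k\le e_0+1\le2\Delta$. Hence $v(F)=v_0+(d+1)k\le(2d+3)\Delta$.
\end{proof}

For a properly colored weighted graph $J$, let $\hom_\chi(F,J)$ be the weighted number of color-preserving homomorphisms from $(F,\chi)$ to $J$.

\begin{lemma}\label{lem:block}
For every rational $\eta>0$ there is a rational $p_0>0$ such that, for every rational $p\in(0,p_0]$, some properly colored weighted graph $J$ has the following property. For admissible $(F,\chi)$, the quantity $p^{-e(F)}\hom_\chi(F,J)$ equals $1/(d+1-2j)!$ if $(F,\chi)$ is a block, and is at most $\eta^{v(F)}$ otherwise. Both $p_0$ and $J$ can be computed.
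\end{lemma}
\begin{proof}
Let $\gamma=1/(8d+12)$ and $N=\lceil\kappa\eps^{-7}\ln2\rceil$. By Lemma~\ref{lem:perturb},
\[ P(F,\chi)^N\le2^{\kappa\tri(F,\chi)+O_d(\eps)v(F)}, \]
and $P(F,\chi)^N\ge2^{\kappa T-O_d(\eps)}$ for a block. Fix a rational $\eps$, depending only on $d$, so that both error terms are at most $\gamma v(F)$. Put
\[ f(F,\chi):=2^{(\gamma-1)v(F)-e(F)-\kappa(T-1)|\chi^{-1}(0)|}\,P(F,\chi)^N. \]
Then $f\ge1$ for a block. For any other admissible pair, Lemma~\ref{lem:gap} gives $f\le2^{-\Delta+2\gamma v(F)}\le2^{-2\gamma v(F)}$.

Choose a multiple $N'$ of $1/\gamma$ with $4\cdot2^{-2\gamma N'}\le\eta$. Using independent uniform vectors $\mathbf s_u\in\{\pm1\}^{NN'}$, we can write
\[ f(F,\chi)^{N'}=\prod_{u\in V(F)}\beta_{\chi(u)}\cdot\mathbb E\prod_{uv\in E(F)}U\big((\chi(u),\mathbf s_u),(\chi(v),\mathbf s_v)\big). \]
Here the $\beta_i$ are positive rationals, and $U$ is a nonnegative symmetric rational kernel that vanishes on pairs of equal color.

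Let $p_0=1/\max U$. Apply Lemma~\ref{lem:random} to $W=pU$ with error factor $2^{v(F)}$, and spread a total weight of $2\beta_i$ uniformly over the vertices of color $i$. Then
\[ f(F,\chi)^{N'}\le p^{-e(F)}\hom_\chi(F,J)\le4^{v(F)}f(F,\chi)^{N'}. \]
This gives the required upper bound, and a value of at least $1$ for blocks. All blocks are isomorphic and have exactly one apex. So we can make their value exactly $1/(d+1-2j)!$ by decreasing the weights of color $0$ by a rational factor, which preserves the upper bound.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:transfer}}
We begin with a graph $Y$ that prescribes how blocks are to be joined. Put $r=4m+2$. Let $Y_0$ be the $r$-regular bipartite graph on $(\mathbb Z/2^r\mathbb Z)\times\{0,1\}$ in which $(x,0)$ is adjacent to $(x+2^k,1)$ for $0\le k<r$. The residue of $2^k+2^{k'}$ determines the multiset $\{k,k'\}$, so $Y_0$ has girth at least $6$. The edges with $k\in\{0,1\}$ form a Hamilton cycle. For $i\in[m]$, orient the edges with $k\in\{4i-2,4i-1\}$ from side $0$ to side $1$, and those with $k\in\{4i,4i+1\}$ the other way. Call these the \emph{$i$-arcs}. Every vertex has two incoming and two outgoing $i$-arcs.

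To obtain $Y$, replace each vertex $v$ of $Y_0$ by a path $P_v$ on $r$ vertices. Replace each edge $vv'$ by a path of length $L=3r$ from $P_v$ to $P_{v'}$, called a \emph{link}, so that each vertex of each $P_v$ is an end of exactly one link. On the link of each $i$-arc, choose one edge, orient it along the arc, and call it an \emph{$i$-seam}. Then $Y$ has girth at least $6L$, its degrees are $2$ and $3$, and it stays connected when all seams are deleted. Set
\[ M=(d+1)v(Y),\qquad \rho=d^{M+2},\qquad B=v(Y)^{2M\rho^2},\qquad \delta=1/(9B^2). \]

\smallskip\noindent\emph{The target.}
Choose integers $q$ and $Q$, and then $\eta$, so that
\begin{equation}\label{eq:param}
q\ge(C/\delta)^2,\qquad Q\ge(|\Sigma|q^{2m}/\delta)^{2M},\qquad \eta=\big(2^{d+1}(d+1)Q\big)^{-1},
\end{equation}
and so that $\Lambda_0:=(Qq^m\lambda)^{1/M}$ is an integer. Take $J_0$ and $p$ from Corollary~\ref{cor:sparse}, with $p$ small enough for Lemma~\ref{lem:block} to apply for both $j=2$ and $j=3$. For $y\in V(Y)$, let $J_y$ be the graph given by that lemma for $j=\deg(y)$. We name its port colors after the neighbors of $y$.

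A \emph{state} is a tuple $s=(\sigma,c,c^+,c^-)\in\Sigma\times[Q]\times[q]^m\times[q]^m$. The weighted graph $H_0$ has a vertex $(y,z,\xi,s)$ for each $y\in V(Y)$, $z\in V(J_y)$, $\xi\in V(J_0)$, and state $s$. Its weight is the weight of $z$ times $p^{-d/2}/v(J_0)$. Two vertices $(y,z,\xi,s)$ and $(y',z',\xi',s')$ are adjacent in the following cases.
\begin{itemize}
\item We have $y=y'$, $zz'\in E(J_y)$, and $s=s'$.
\item We have $yy'\in E(Y)$, the vertex $z$ has color $y'$, the vertex $z'$ has color $y$, $\xi\xi'\in E(J_0)$, and the states match. If $yy'$ is not a seam, matching means $s=s'$. If $y\to y'$ is an $i$-seam, it means $(\sigma(s),\sigma(s'))\in R_i$ and $c_i^+(s)=c_i^-(s')$.
\end{itemize}
It suffices to prove (1) and (2) for $H_0$ and $\Lambda_0$. Removing the weights with an even common denominator then gives $H$ and $\Lambda$.

\smallskip\noindent\emph{Type maps.}
Let $G$ be $d$-regular. A \emph{type map} is a map $\phi:V(G)\to V(Y)$ that sends adjacent vertices to equal or adjacent vertices and is constant on every triangle. The first coordinate of any homomorphism $G\to H_0$ is a type map. Indeed, $Y$ has no triangle, and a triangle with types $y,y,y'$ would give two adjacent vertices of color $y'$ in $J_y$.

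Fix a type map $\phi$, and let $w(\phi)$ be the total weight of the homomorphisms with first coordinate $\phi$. The other three coordinates are chosen independently of each other. Since $e(G)=dv(G)/2$, the vertex weights supply a factor $p^{-1}$ for each edge of $G$. Hence
\begin{equation}\label{eq:factor}
w(\phi)=\Big(\prod_Fa(F)\Big)\cdot\frac{t(G_\phi,J_0)}{p^{e(G_\phi)}}\cdot S(\phi).
\end{equation}
Here $S(\phi)$ counts the valid assignments of states, and $G_\phi$ is the spanning subgraph of edges whose ends have different types. The product runs over the components $F$ of the graphs $G[\phi^{-1}(y)]$, and
\[ a(F)=\sum_\chi p^{-e(F)}\hom_\chi(F,J_y). \]
This sum is over the proper colorings in which every vertex with a neighbor of type $y'\ne y$ has color $y'$. All these colorings are admissible, since $G$ is $d$-regular.

Call $F$ a \emph{block of $\phi$} if one of these colorings makes it a block. In that case there are exactly $(d+1-2j)!$ such colorings, all of them blocks, so $a(F)=1$. Otherwise $a(F)\le((d+1)\eta)^{v(F)}$.

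Let $b$ be the number of vertices outside the blocks of $\phi$. A vertex in a block has degree at most one in $G_\phi$, so the components of $G_\phi$ with at least three vertices have at most $(d+1)b$ vertices in total. The smaller components contribute exactly $1$ to the middle factor of \eqref{eq:factor}. By Corollary~\ref{cor:sparse} and the choice of $\eta$,
\begin{equation}\label{eq:bad}
w(\phi)\le Q^{-b}S(\phi),\qquad\text{with equality if }b=0.
\end{equation}

\smallskip\noindent\emph{Cells.}
Call the edges of $G$ lying over $i$-seams \emph{$i$-edges}, and orient them like the seams. Deleting the $i$-edges for all $i$ splits $G$ into components, called \emph{pieces}. The state is constant on each piece.

A block of type $y$ sends exactly two edges to type $y'$ for each neighbor $y'$ of $y$. Since $Y$ minus its seams is connected, a piece made entirely of blocks has equally many blocks of every type. Its order is therefore a multiple of $M$. Call such a piece a \emph{cell} if it has one block of each type. Let $n$ be the number of cells and $u=v(G)-Mn$ the number of vertices outside them.

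Every cell contains the same number of tails of $i$-edges, and that same number of heads. For cells $X$ and $X'$, put $\pi_i(X)=X'$ if every $i$-edge with tail in $X$ has its head in $X'$. These are then all the $i$-edges with head in $X'$, so $\pi$ is a partial action on the cells. Write $\ell=\ell(\pi)$, and call $u+\ell$ the \emph{defect} of $\phi$.

Assume that the model is $(C,\lambda)$-bounded. We bound $S(\phi)$ one coordinate at a time.
\begin{itemize}
\item The coordinate $\sigma$ can be chosen in at most $|\Sigma|^uZ(\pi)\le|\Sigma|^uC^\ell\lambda^n$ ways.
\item A piece other than a cell has a vertex outside the blocks or has at least $2M$ vertices. So there are at most $n+b+u/(2M)=v(G)/M+b-u/(2M)$ pieces, each with $Q$ choices for $c$.
\item For each $i$, form a bipartite multigraph with nodes $X^+$ and $X^-$ for each piece $X$, and an edge $X^+X'^-$ for each $i$-edge from $X$ to $X'$. The coordinates $c_i^\pm$ have $q$ choices per component. At most $2u$ components involve a piece other than a cell. Every other component is regular, so it is either a pair $\{X^+,\pi_i(X)^-\}$ or contains at least two nodes $X^+$ with $\pi_i(X)$ undefined. Summing over $i$, there are at most $mn-\ell/2+2mu$ components.
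\end{itemize}
Together with \eqref{eq:param}, \eqref{eq:bad}, and $n\le v(G)/M$, these give
\begin{equation}\label{eq:defect}
w(\phi)\le\Lambda_0^{v(G)}\big(|\Sigma|q^{2m}Q^{-1/(2M)}\big)^u\big(C/\sqrt q\big)^\ell\le\delta^{u+\ell}\Lambda_0^{v(G)}.
\end{equation}
For defect zero the count is exact, whether or not the model is bounded:
\begin{equation}\label{eq:exact}
w(\phi)=Q^nq^{mn}Z(\pi)=\Lambda_0^{v(G)}Z(\pi)/\lambda^n.
\end{equation}

It remains to count type maps. The following bound is independent of the order of $G$.

\begin{claim}\label{claim:count}
If $G$ is connected, then it has at most $B^{k+1}$ type maps of defect $k$.
\end{claim}

Before proving the claim, we deduce the proposition. For (2), equations \eqref{eq:defect} and \eqref{eq:exact} give
\[ \frac{\hom(G,H_0)}{\Lambda_0^{v(G)}}\le B\theta+\sum_{k\ge1}B^{k+1}\delta^k\le B\theta+\frac18. \]

For (1), let $\pi$ be an action. For each point $x$ and each $y\in V(Y)$, take a copy $F_{x,y}$ of $K^{(\deg y)}$, and name its nonadjacent pairs after the neighbors of $y$. For each $x$ and each edge $yy'$ of $Y$, join the pair $y'$ of $F_{x,y}$ to the pair $y$ of $F_{x',y'}$ by two disjoint edges. Here $x'=\pi_i(x)$ if $y\to y'$ is an $i$-seam, and $x'=x$ if $yy'$ is not a seam. The result is a $d$-regular graph on $M|\pi|$ vertices. Its natural type map has defect zero and induces $\pi$, so \eqref{eq:exact} applies.

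\begin{proof}[Proof of Claim~\ref{claim:count}]
Let $\phi$ have defect $k$. Call a cell \emph{interior} if all the maps $\pi_i^{\pm1}$ are defined at it. At most $u+2M\ell\le2Mk$ vertices lie outside interior cells. Call a vertex $x$ \emph{deep} if every vertex of $\Ball(x,M+1)$ lies in an interior cell. Balls of this radius have at most $\rho$ vertices, so at most $2M\rho k$ vertices are not deep. We show that
\begin{equation}\label{eq:rigid}
\begin{gathered}
\text{if $x$ is deep for $\phi$ and a type map $\phi'$ agrees with $\phi$ on $\Ball(x,M)$,}\\
\text{then $\phi'$ agrees with $\phi$ on $\Ball(x,M+1)$.}
\end{gathered}
\end{equation}

In this argument, blocks, cells, and types refer to $\phi$. Every edge of a block lies in a triangle, so $\phi'$ is constant on each block. Call a block \emph{correct} if $\phi'=\phi$ on it. Consider a sequence of blocks, with consecutive blocks joined by an edge, whose types form a path of length less than $3L$ in $Y$. If the first and last blocks are correct, then all are correct. This is because the path is the unique shortest path between its ends, by the girth of $Y$, and $\phi'$ moves by at most one edge at each step.

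Call a cell \emph{pinned} if, for every $v\in V(Y_0)$, it has a correct block with type in $P_v$. Suppose that $X$ is pinned and $X'=\pi_i(X)$. Given $v$, take the two $i$-arcs $v_1\to v$ and $v_2\to v$, and correct blocks of $X$ with types in $P_{v_1}$ and $P_{v_2}$. Join these two types in $Y$ by the path through the two links and $P_v$. It has length at most $2L+3(r-1)<3L$, and it crosses one $i$-seam forwards and then one backwards. It is therefore traced by a sequence of blocks that starts in $X$, passes over $P_v$ in $X'$, and returns to $X$. All these blocks are correct, so $X'$ is pinned. Using outgoing arcs, the same holds for $\pi_i^{-1}(X)$.

Now suppose that $X$ is pinned and interior, and take any block of $X$. Its type lies on a link. Trace this link by blocks through the given one. The link has at most one seam, so both ends lie in pinned cells. Extend at each end, within the corresponding path $P_v$, to a correct block. The total length is less than $L+2r<3L$, so the given block is correct. Thus $\phi'=\phi$ on $X$.

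In the situation of \eqref{eq:rigid}, the cell of $x$ lies in $\Ball(x,M)$ and is therefore pinned. Adjacent vertices of $\Ball(x,M+1)$ lie in interior cells that are equal or related by some $\pi_i^{\pm1}$. So all cells meeting this ball are pinned and interior, which proves \eqref{eq:rigid}.

Order the vertices as $x_1,x_2,\dots$ so that each vertex after the first has an earlier neighbor. Reveal a type map of defect $k$ first on $\Ball(x_1,M)$, and then on $\Ball(x_1,M+1)$, $\Ball(x_2,M+1)$, and so on. This organizes these maps as the leaves of a tree in which each node has at most $v(Y)^\rho$ children. When we come to $\Ball(x_i,M+1)$, the map is already known on $\Ball(x_i,M)$. By \eqref{eq:rigid}, if the tree branches there, then $x_i$ is not deep for any map below that node. So each path from the root has at most $1+2M\rho k$ branching nodes, and the number of leaves is at most $v(Y)^{\rho(1+2M\rho k)}\le B^{k+1}$.
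\end{proof}

Proposition~\ref{prop:transfer} is now proved.

\subsection{Proof of Theorem~\ref{thm:main}}
We use the classical fact that a permutation of a finite set with an even cycle is never conjugate to its square. A long even cycle fails by only one transposition.

Let $m=2$, and choose $\nu$ so that $\theta:=4(2/3)^\nu\le1/(8B)$. Apply Corollary~\ref{cor:words} to the single word $w=a_2^{-1}a_1a_2a_1^{-2}$, and put $\lambda=6^\nu$.

Let $\pi$ be an action on $n$ points with $Z(\pi)>0$, and let $k=\cyc(a_1)\ge1$. All cycles of $a_1$ are even, so $a_1^2$ has $2k$ cycles. On the other hand, $wa_1^2=a_2^{-1}a_1a_2$ has $k$ cycles. The permutation $w$ is a product of $n-\cyc(w)$ transpositions, each of which changes the number of cycles by one. Hence $n-\cyc(w)\ge k$, and \eqref{eq:words} gives
\[ Z(\pi)\le\theta^k\lambda^n\le\theta\lambda^n. \]
In particular, the model is $(C\lambda,\lambda)$-bounded. Take $H$ and $\Lambda$ from Proposition~\ref{prop:transfer}. By part (2), $\hom(G,H)\le\Lambda^{v(G)}/4$ for connected $G$. Multiplying over components,
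\[ \hom(G,H)^{1/v(G)}<\Lambda\qquad\text{for every $d$-regular graph $G$.} \]

Now let $n$ be even and let $a_1$ act as an $n$-cycle. Let $\tau$ be a transposition joining the two cycles of $a_1^2$. Then $\tau a_1^2$ is an $n$-cycle, so we can choose the action of $a_2$ to satisfy $a_2^{-1}a_1a_2=\tau a_1^2$. Then $w$ acts as $\tau$, and \eqref{eq:words} gives
\[ Z(\pi)=4\,(20\cdot6^{n-2})^\nu=4(5/9)^\nu\lambda^n. \]
By part (1), there are $d$-regular graphs $G$ of arbitrarily large order with $\hom(G,H)\ge4(5/9)^\nu\Lambda^{v(G)}$. Hence $\mu_d(H)=\Lambda$, and the supremum is not attained.\qed

\subsection{Proof of Theorem~\ref{thm:undec}}
For (1) and (2), take $\Gamma$ from Theorem~\ref{thm:slob}. Say that a word $w$ \emph{survives} if it has nontrivial image in some finite quotient of $\Gamma$. Given $w$, add to the presentation of $\Gamma$ two generators $a_1,a_2$ and the relators $a_1^2$ and $a_1^{-1}a_2wa_2^{-1}w^{-1}$. Suppose that the new presentation has $m$ generators and $s$ relators. Apply Corollary~\ref{cor:words} to these relators, with $\nu$ chosen so that $(2/3)^\nu\le1/(8B)$, and put $\lambda=2\cdot6^{s\nu}$.

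A permutation of $n$ points with only even cycles has at most $n/2$ cycles. So $Z(\pi)\le\lambda^{|\pi|}$ for all actions, and the model is $(C\lambda,\lambda)$-bounded. Compute $H$ and $\Lambda$ by Proposition~\ref{prop:transfer}, and let $H'$ consist of two disjoint copies of $H$.

Suppose that $w$ survives in a finite quotient $\overline\Gamma$. In the wreath product $(\mathbb Z/2\mathbb Z)^{\overline\Gamma}\rtimes\overline\Gamma$, let $a_2$ be a standard basis vector of the base. Then $a_1:=a_2wa_2^{-1}w^{-1}$ is a sum of two distinct basis vectors and has order two. In the regular action of this group, all relators act trivially and all cycles of $a_1$ have length two. Thus $Z(\pi)=\lambda^{|\pi|}$, so some $d$-regular $G$ has $\hom(G,H')\ge2\Lambda^{v(G)}$.

Suppose that $w$ does not survive. Then $a_1$ acts trivially in every action that satisfies all the relators. So every action with $Z(\pi)>0$ violates a relator, and \eqref{eq:words} gives $Z(\pi)\le(2/3)^\nu\lambda^{|\pi|}$. Hence $\hom(G,H')\le\Lambda^{v(G)}/2$ for every connected $d$-regular $G$.

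Let $K$ be $K_{d,d}$ or $K_{d+1}$, and compute the even integer $k=\Lambda^{v(K)}-\hom(K,H')$. If $k<0$, then $w$ survives. Otherwise, form $H''$ by adding to $H'$ either $k/2$ isolated edges, if $K=K_{d,d}$, or $k$ isolated looped vertices, if $K=K_{d+1}$. In both cases $\hom(K,H'')=\Lambda^{v(K)}$. Any other connected $d$-regular $G$ that maps to the new components has $v(G)>v(K)$, and it gains $k\le\Lambda^{v(G)}/2$ homomorphisms. Therefore $K$ is a maximizer for $H''$ if and only if $w$ does not survive. This proves (1) and (2).

For (3), take $\mathcal W\subset\mathbb F_m$ and $D$ as in Theorem~\ref{thm:BCLV}. We may assume that $1\in\mathcal W$. Given rationals $\tau\ge0$ and $\eps>0$, we show how an algorithm for (3) would distinguish $\val(D)\le\tau$ from $\val(D)>\tau+\eps$. Running over a grid of values of $\tau$ then contradicts Theorem~\ref{thm:BCLV}.

Let $\nu$ be a common denominator of $\tau$ and the values of $D$. Put $s=|\mathcal W|$, and apply Lemma~\ref{lem:recode} with $|A|=4s2^{\nu s}$ and
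\[ g(h)=2^{\nu D(\{w\in\mathcal W\,:\,h(w)=h(1)\})}. \]
For an action $\pi$ on $n$ points, reveal a uniformly random $\alpha$ one point at a time. Call $x$ a \emph{repeat} if $\alpha(x)=\alpha(x')$ for an earlier point $x'=xw^{\pm1}$ with $w\in\mathcal W$. Given the earlier values, this has probability at most $2s/|A|$. Without repeats, the product of the factors $g$ equals $2^{\nu n\val(D,\pi)}$. Each repeat affects at most $s$ factors, and each factor lies in $[1,2^\nu]$. Hence
\[ 2^{-n}\le\Big(1-\frac{2s}{|A|}\Big)^n\le\frac{Z(\pi)}{|A|^n2^{\nu n\val(D,\pi)}}\le\Big(1+\frac{2s\,2^{\nu s}}{|A|}\Big)^n\le2^n. \]

Compute $H$ and $\Lambda$ by Proposition~\ref{prop:transfer}, with $\lambda=2^{\nu\tau+1}|A|$ and the constant $C$ from Lemma~\ref{lem:recode}. If $\val(D)\le\tau$, the model is $(C,\lambda)$-bounded, since every nonempty partial action extends to an action on the same set. Part (2) with $\theta=1$ then gives $\mu_d(H)\le(B+1)\Lambda$. If $\val(D)>\tau+\eps$, part (1) gives $\mu_d(H)\ge2^{(\nu\eps-2)/M}\Lambda$. Since $M$ and $B$ do not depend on $\nu$, we can choose $\nu$ so that the ratio of these bounds exceeds $c^2$. An approximation of $\mu_d(H)$ within a factor of $c$ then distinguishes the two cases.\qed

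\end{document}
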